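# The Secrecy Capacity of Two-hop Communication Through an Untrusted Relay at Finite Power

Claude

*Autonomous unpublished manuscript*

**Abstract**

A source can reach its destination only through a half-duplex Gaussian relay that must learn nothing about the message. The destination may jam the relay while the source transmits. We determine the secrecy capacity of this channel exactly, at finite powers and with the time split optimized, over a wide range of parameters. The range includes all source and jammer powers of at least 17 dB, in any ratio, together with all relay powers up to a limit that is exponential in the smaller of the two. That limit exceeds 48 dB when the smaller power is 20 dB. Weaker sources and jammers are covered when the relay is weak enough. Throughout this range, scaled compute-and-forward achieves capacity and i.i.d. Gaussian jamming cannot. The main contribution is the converse, which assumes nothing about the codes or about what the relay does.

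## I. Introduction

Shannon [1] made secrecy a question about information, and Wyner [2] showed that channel noise can provide it. The secrecy capacities of the general and the Gaussian wiretap channel followed in [3], [4]. Exact answers become scarce once a second node transmits, for instance to jam the eavesdropper [5].

A relay that is needed but not trusted was studied in [6], [7]. He and Yener [8] considered the case with no direct link, where secrecy is impossible unless someone jams the relay. They obtained a positive rate with Gaussian jamming and compress-and-forward, derived an upper bound, and showed that the two meet asymptotically at large powers. They left open the capacity and the optimality of their jamming strategy. A version with feedback is treated in [9].

Later progress came from compute-and-forward [10], [11]. Lattice schemes for this channel were given in [12]–[14], and linear codes for secure computation in [15]. The closest work to ours is by Ren, Goseling, Weber and Gastpar [16], who used the scaled lattices of [17]. For source and jammer powers $P_1,P_2$, their first-hop rate with the best scaling is

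$$R_*(P_1,P_2)=\ln\frac{\sqrt{(1+P_1)(1+P_2)}+\sqrt{P_1P_2}}{2\sqrt{1+P_1+P_2}}. \tag{1}$$

Their scheme meets the known upper bounds in the high power limit, and also when the time split is fixed and the second hop is the bottleneck. In the model of [8] the time split is free. Its best value balances the two hops, and there the bounds do not meet. To our knowledge, the capacity has not been determined at any finite positive powers.

In this work, we prove that the secrecy capacity is

$$C_s=\max_{0<\alpha<1}\min\left\{\alpha R_*\Big(\frac{\bar P_1}{\alpha},\frac{\bar P_2}{\alpha}\Big),\ (1-\alpha)\,C\Big(\frac{\bar P_r}{1-\alpha}\Big)\right\} \tag{2}$$

whenever the average powers of the source, the jammer and the relay satisfy

$$\bar P:=\min(\bar P_1,\bar P_2)\ge50,\qquad 1+\bar P_r\le(\bar P/2e)^{\bar P/26}. \tag{3}$$

This includes all equal powers of at least 50. The formula also holds when $\bar P<50$ and $\bar P_r\le\bar P/26$. Some restriction on $\bar P_r$ is unavoidable, since (2) is false for large enough $\bar P_r$.

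The difficulty is that the first hop can support more than $R_*$ if the relay describes its observation finely enough. A converse must therefore show that the gain is not worth the extra time on the second hop. We prove that the gain is at most a small multiple of the rate that the relay spends on describing its own noise.

Several ingredients have precedents. We add a second eavesdropper, as in [7], [8], but give it a separate jammer. The information that a relay forwards about its noise is central to the relay converses of [18]–[20], and transportation inequalities are used for that purpose in [20]. Auxiliary receivers are used in [21]. The new elements are the particular auxiliary receiver, a perturbed form of Stam's inequality, and the resulting linear bound, which is tight at the lattice rate.

Section II describes the model, and Section III gives the achievable rate. Section IV derives the upper bound. Section V combines the two and compares the result with [8]. Section VI gives numerical values, and Section VII concludes.

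Rates are in nats unless stated otherwise, and $C(x)=\frac12\ln(1+x)$. The symbols $G,G',G_i$ denote standard Gaussian vectors independent of all variables introduced before them.

## II. Channel Model

We use the model of [8]. Of $N=n+m$ channel uses, $n$ belong to phase one and $m$ to phase two, in any order fixed in advance. In phase one the source sends $X_1\in\mathbb R^n$, the destination sends $X_2\in\mathbb R^n$, and the relay receives

$$Y=X_1+X_2+Z. \tag{4}$$

In phase two the relay sends $X_r\in\mathbb R^m$, and the destination receives

$$M=X_r+Z_r. \tag{5}$$

The noises are independent standard Gaussian vectors. The source generates $X_1$ from a uniform message $W$ and private randomness. The destination generates $X_2$ from private randomness. Neither uses feedback, so $X_2$ is independent of $(W,X_1)$. The relay applies any causal, possibly randomized, map to $Y$. The power constraints are

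$$E|X_i|^2\le N\bar P_i\quad(i=1,2),\qquad E|X_r|^2\le N\bar P_r.$$

The destination estimates $W$ from $(X_2,M)$. A rate $R=\lim H(W)/N$ is achievable if the error probability and $I(W;Y)/N$ both tend to zero. The relay's randomness and transmissions tell it nothing about $W$ beyond $Y$. The secrecy capacity $C_s$ is the supremum of the achievable rates over all codes and schedules.

Passing to a subsequence, we may assume that $n/N\to\alpha$. For $0<\alpha<1$ the powers during the active phases are $P_i=\bar P_i/\alpha$ and $P_r=\bar P_r/(1-\alpha)$. Put

$$q_i=\sqrt{\frac{P_i}{1+P_i}},\qquad\rho=q_1q_2,\qquad\text{so that}\qquad R_*=\frac12\ln\frac{1+\rho}{4(1-\rho)}. \tag{6}$$

The two terms in (2) are denoted by

$$\Phi(\alpha)=\alpha R_*(P_1,P_2),\qquad\Psi(\alpha)=(1-\alpha)C(P_r).$$

*Remark 1:* Reference [8] also considers an external jammer, which the destination hears as $X_2+Z_J$ with independent Gaussian noise $Z_J$. Revealing $X_2$ to the destination can only help, so our upper bounds apply to that model too. □

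## III. Achievable Rate

*Theorem 1:* For every $0<\alpha<1$, all rates below $\min\{\Phi(\alpha),\Psi(\alpha)\}$ are achievable, with $I(W;Y)\to0$. The same is true with an external jammer if $Z_J$ has variance at most 1.

*Proof:* See Appendix A. ■

*Remark 2:* The rate $R_*$ is due to [16]. We include a short proof to cover every time split and the unnormalized leakage. The source and the jammer use integer constellations with spacings proportional to $q_1$ and $q_2$. The relay decodes the sum of the integers and forwards a linear hash of it that is exactly as long as the message. □

## IV. Upper Bound

### A. A second eavesdropper with its own jammer

Let $(X_2^e,Z^e)$ be an independent copy of $(X_2,Z)$, and define

$$Y^e=X_1+X_2^e+Z^e,\qquad A=(X_2,Y^e).$$

The pair $(W,Y^e)$ has the law of $(W,Y)$ and is independent of $X_2$. Secrecy and Fano's inequality therefore give

$$H(W)\le H(W|A)+o(N)\le I(W;M|A)+o(N)\le I(X_1;M|A)+o(N). \tag{7}$$

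Since $(W,X_1,X_2)-Y-M$ is a Markov chain, we also have

$$I(Y;M|X_1,X_2)=I(Y;M)-I(X_1,X_2;M)\le N\Psi(\alpha)-H(W)+o(N). \tag{8}$$

Here we used $I(Y;M)\le mC(N\bar P_r/m)$ and $I(X_1,X_2;M)\ge I(W;M|X_2)\ge H(W)-o(N)$.

The following inequality connects (7) and (8). Its proof occupies Subsections B–D.

*Proposition 1:* Let $X_1,X_2\in\mathbb R^n$ be independent and centered, with $E|X_i|^2=nP_i$ and $\rho\ge49/50$. Let $M$ be the output of any channel with input $Y$. Then

$$I(X_1;M|X_2,Y^e)\le nR_*(P_1,P_2)+26(1-\rho)\,I(Y;M|X_1,X_2). \tag{9}$$

We write $a=I(Y;M|X_1,X_2)/n$ and assume that $a$ is finite.

### B. Entropy inequalities

For random vectors in $\mathbb R^n$, let

$$\langle U,U'\rangle=\tfrac1nE[U^TU'],\qquad\|U\|^2=\langle U,U\rangle,\qquad\bar h(U|T)=\tfrac1nh(U|T)-\tfrac12\ln2\pi e.$$

We measure the distance from a Gaussian law of variance $s$ in two ways:

$$D_s(U|T)=\tfrac1nE\,D\big(P_{U|T}\,\|\,\mathcal N(0,sI)\big)=\tfrac12\ln s+\tfrac12\big(\|U\|^2/s-1\big)-\bar h(U|T), \tag{10}$$

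$$\mathcal W_s(U|T)^2=\tfrac1nE\,W_2^2\big(P_{U|T},\mathcal N(0,sI)\big).$$

Here $W_2$ is the quadratic Wasserstein distance. We use three known facts.

1) If $U,U'$ are independent given $T$ and $\langle U,U'\rangle=0$, then
$$(s+s')D_{s+s'}(U+U'|T)\le sD_s(U|T)+s'D_{s'}(U'|T). \tag{11}$$
By (10), this is the entropy power inequality in the form $h(\sqrt\lambda X+\sqrt{1-\lambda}X')\ge\lambda h(X)+(1-\lambda)h(X')$ [22], [23].

2) Talagrand's inequality [24] states that
$$\mathcal W_s(U|T)^2\le2sD_s(U|T). \tag{12}$$

3) Joint convexity of divergence, applied to an optimal coupling, gives
$$D_{s+s'}(U+\sqrt{s'}G\,|\,T)\le\mathcal W_s(U|T)^2/(2s'). \tag{13}$$

We also need a lower bound on the entropy of a vector that is only approximately a signal plus Gaussian noise. It plays the role of Stam's inequality between entropy and Fisher information.

*Lemma 1:* Let $Y,F,T$ be jointly distributed, let $S_0,S_1$ be functions of $(F,T)$, and assume that $Y,S_0,S_1$ are square integrable. Let $0<J\le J_1$ and $0<\beta<1$. Define

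$$\delta=D_{1/J_1}(Y-S_1|F,T),\qquad\Gamma_1=J_1(Y-S_1),\qquad\Gamma=J(Y-S_0),\qquad\Theta=\Gamma_1-\Gamma.$$

With hats denoting conditional expectation given $(Y,T)$,

$$\bar h(Y|T)\ge-\frac12\ln J+\frac1{2J}\left[\|\Gamma\|^2-J+2\langle\Theta,\Gamma-\hat\Gamma\rangle+\beta\|\Gamma-\hat\Gamma\|^2-\frac{\|\hat\Theta\|^2}\beta\right]-\frac{(J_1/J)^2}{1-\beta}\,\delta. \tag{14}$$

*Proof:* See Appendix B. ■

### C. An auxiliary receiver

Set

$$x_i=\frac{X_i}{q_i},\quad p=\frac{q_1+q_2}2,\quad w=\frac{q_1-q_2}2,\quad\ell^2=\frac2{1+\rho},\quad k^2=\frac2{1-\rho},\quad\zeta_i=\frac{1-q_i^2}{1-\rho}.$$

Then $\|x_i\|^2=1/(1-q_i^2)$ and $R_*=\frac12\ln(k^2/4\ell^2)$. We will often use

$$k^2\ge100,\qquad|w|k^2\le1,\qquad1\ge p^2\ge\rho=1-2/k^2,\qquad\zeta_1=1-q_1wk^2.$$

The errors of linear estimation of $x_1+x_2$ and $x_1-x_2$ from $Y$ are

$$\begin{aligned}L&=x_1+x_2-p\ell^2Y=\tfrac{\ell^2}2\big[(1-q_1^2)x_1+(1-q_2^2)x_2\big]-p\ell^2Z,\\K&=x_1-x_2-wk^2Y=\zeta_1x_1-\zeta_2x_2-wk^2Z.\end{aligned}$$

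The right-hand expressions give

$$\langle x_i,L\rangle=\tfrac{\ell^2}2,\quad\langle Z,L\rangle=-p\ell^2,\quad\langle x_1,K\rangle=-\langle x_2,K\rangle=\tfrac{k^2}2,\quad\langle Z,K\rangle=-wk^2. \tag{15}$$

It follows that $Y,L,K$ form an orthogonal basis of the span of $x_1,x_2,Z$. Their squared norms are $\sigma^2=1+P_1+P_2$, $\ell^2$ and $k^2$, and

$$Z=Y/\sigma^2-pL-wK. \tag{16}$$

Define

$$\varepsilon=L-E[L|Y],\qquad\chi=\langle\varepsilon,K\rangle,\qquad\hat K=E[K|Y].$$

Thus $\varepsilon$ is the part of $x_1+x_2$ that the relay cannot recover. It is negligible for the scheme of Theorem 1, but we assume nothing about it.

A superscript $e$ marks the same quantities formed from $(X_1,X_2^e,Z^e)$. Let

$$\mu=\frac1{16},\qquad\nu=\frac{1-\mu\zeta_1/2}p,\qquad v_0=\frac{7k^2}{256},\qquad\tau^2=v_0-\nu^2.$$

We have $0<\nu^2\le50/49<v_0$. The auxiliary receiver observes

$$V=x_1+x_2-\mu K^e+\nu Z+\tau G. \tag{17}$$

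The next lemma shows that $V$ is a multiple of $Y$ plus a disturbance orthogonal to both $Y$ and $L$.

*Lemma 2:* Put $y=(k^2-33)/(32p)$ and $c=wy-\frac1{32}$. For some $\kappa\ge31/32$,

$$V=\kappa Y+\Xi,\qquad\Xi=cK+\mu(\zeta_2x_2^e+wk^2Z^e)+\tau G,\qquad\|\Xi\|^2=\kappa y, \tag{18}$$

$$J:=1-w^2k^2+\frac\kappa y=\frac{k^2p}{32y}=\frac{p^2}{1-33/k^2}\ge1. \tag{19}$$

*Proof:* The component of $V$ in the span of $x_1,x_2,Z$ is $V_0=x_1+x_2-\mu\zeta_1x_1+\nu Z$. By (15), $\langle V_0,L\rangle=\ell^2(1-\mu\zeta_1/2-\nu p)=0$. Hence $V_0=\kappa Y+c'K$, where $c'=-\mu\zeta_1/2-\nu w$ by (15). Comparing coefficients of $Z$ gives $\kappa=\nu+c'wk^2$.

Using $\zeta_1=1-q_1wk^2$ and $p-w=q_2$, we find

$$p(\mu q_1k^2/2-\nu)=\mu\rho k^2/2-1+\mu/2=(k^2-33)/32.$$

So $y=\mu q_1k^2/2-\nu$. Substitution gives $c'=wy-\mu/2=c$ and $\kappa+(1-w^2k^2)y=\mu k^2p/2$, which is (19). Also $\kappa\ge k^2p/32-y\ge31/(32p)$.

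Finally, let $V'=V-x_1-x_2$. Then $\|V'\|^2=\mu^2k^2+v_0=\mu k^2/2=-\langle x_1+x_2,V'\rangle$, so $\langle V,V'\rangle=0$. The vector $\Xi$ is orthogonal to $Y$ and $L$, and hence to $x_1+x_2$. Therefore

$$\|\Xi\|^2=\langle\Xi,V\rangle=\langle\Xi,V'\rangle=-\kappa\langle Y,V'\rangle=\kappa(\mu q_1k^2/2-\nu)=\kappa y.\qquad■$$

For $s\ge k^2$, write $K_s=K+\sqrt{s-k^2}\,G'$. Put $s_0=8k^2/7$ and

$$\omega=\mathcal W_{s_0}(K_{s_0}|Y),\qquad D_V=D_{\kappa y}(\Xi|Y).$$

The distance between the means of two laws is at most their Wasserstein distance, so $\|\hat K\|\le\omega$. The same number $\omega$ controls how far the channel from $Y$ to $V$ is from a Gaussian channel.

*Lemma 3:* $D_V\le7\omega^2/(26k^2)$.

*Proof:* See Appendix C. ■

### D. Proof of Proposition 1

Given $Y$, the variable $M$ is independent of $(X_1,A,V)$. Hence

$$I(X_1;M|A)+na=I(Y;M|A)\le I(V;M|A)+I(Y;M|V,A)\le I(V;M|A)+I(Y;M|V).$$

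This gives

$$\tfrac1nI(X_1;M|A)\le\bar h(V|A)-\bar h(V|M,A)+\bar h(Y|V)-\bar h(Y|M,V)-a. \tag{20}$$

We treat the four entropies in turn.

**1) The term $\bar h(V|A)$.** Up to a multiple of $Y^e$, $x_1$ equals $(L^e+K^e)/2$. Up to a function of $A$, therefore, $V$ equals $\frac7{16}K^e+\frac12\varepsilon^e+\nu Z+\tau G$. This vector and $Y^e$ are jointly independent of $X_2$. Their joint law is that of $(\frac7{16}Q,Y)$, where

$$Q=K_{s_0}+\tfrac87\varepsilon.$$

Let $D_Q=D_{s_0}(Q|Y)$. Since $\|Q\|^2=s_0+\frac{16}7\chi+\frac{64}{49}\|\varepsilon\|^2$, identity (10) gives

$$\bar h(V|A)=\frac12\ln\frac{7k^2}{32}+\frac\chi{k^2}+\frac{4\|\varepsilon\|^2}{7k^2}-D_Q. \tag{21}$$

By (12) and the triangle inequality for $W_2$, we also have

$$\omega\le\sqrt{2s_0D_Q}+\tfrac87\|\varepsilon\|. \tag{22}$$

**2) The term $\bar h(V|M,A)$.** Condition further on $X_1,X_2^e,Z^e$, and apply (11) with $D_1(Z|M,X_1,X_2)=a$. We obtain

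$$\bar h(V|M,A)\ge\bar h(\nu Z+\tau G|M,X_1,X_2)\ge\frac12\ln\frac{7k^2}{256}-\frac{\nu^2}{v_0}a. \tag{23}$$

**3) The term $\bar h(Y|V)$.** By (18), linear estimation of $Y$ from $V$ has error $(1/\sigma^2+\kappa/y)^{-1}$. Taking norms in (16), and using (19) and $\ell^2(1-1/k^2)=1$, we get

$$1/\sigma^2+\kappa/y=J-p^2\ell^2=32\ell^2J/k^2.$$

Thus

$$\bar h(Y|V)\le\frac12\ln\frac{k^2}{32\ell^2J}. \tag{24}$$

**4) The term $\bar h(Y|M,V)$.** Draw $F=(\tilde X_1,\tilde X_2)$ from the conditional law of $(X_1,X_2)$ given $Y$, independently of everything else given $Y$. Define $\tilde Z,\tilde L,\tilde K,\tilde\varepsilon$ from $(F,Y)$ as before. Then $(F,Y,M)$ has the law of $((X_1,X_2),Y,M)$, and $F,M,V$ are independent given $Y$.

Consider the Gaussian reference law under which

$$Y\sim\mathcal N(\tilde X_1+\tilde X_2,I),\qquad V\mid Y\sim\mathcal N(\kappa Y,\kappa yI).$$

By the chain rule, the conditional divergence of $(Y,V)$ given $(F,M)$ from this law is $n(a+D_V)$. Under the reference law, $Y$ given $(F,V)$ is $\mathcal N(S_1,I/J_1)$, where

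$$J_1=1+\kappa/y,\qquad J_1(Y-S_1)=\tilde Z-\Xi/y=:\Gamma_1.$$

Take $T=(M,V)$. The chain rule in the opposite order shows that $\delta\le a+D_V$ in Lemma 1.

Choose

$$\Gamma=\Gamma_1+w\tilde K=Y/\sigma^2-p\tilde L-\Xi/y,$$

where the second equality is (16). Viewed as a linear function of $(Y,F,V)$, the vector $\Gamma$ has coefficient $J_1-w^2k^2=J$ on $Y$. It therefore has the form required by Lemma 1. We have $\Theta=-w\tilde K$, $\hat\Theta=-w\hat K$ and $\Gamma-\hat\Gamma=-p\tilde\varepsilon$. Conditional independence gives $\langle\tilde L,\Xi\rangle=\langle L-\varepsilon,\Xi\rangle=-c\chi$. Consequently

$$\|\Gamma\|^2=J-2pc\chi/y,\qquad\langle\Theta,\Gamma-\hat\Gamma\rangle=pw\chi.$$

By Lemma 2, the terms of (14) that contain $\chi$ sum to

$$\frac{p(wy-c)}{Jy}\chi=\frac\chi{k^2}.$$

Now take $\beta=10/k^2$. Since $k^2\ge100$,

$$\frac{\beta p^2}{2J}\ge\frac{3.35}{k^2},\qquad\frac{w^2}{2\beta J}\le\frac1{20k^2},\qquad\frac{(J_1/J)^2}{1-\beta}\le\frac{(1+1/k^2)^2}{1-10/k^2}\le1+\frac{14}{k^2}\le1.14.$$

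Lemma 1 then yields

$$\bar h(Y|M,V)\ge-\frac12\ln J+\frac\chi{k^2}+\frac{3.35\|\varepsilon\|^2}{k^2}-\frac{\omega^2}{20k^2}-\Big(1+\frac{14}{k^2}\Big)a-1.14D_V. \tag{25}$$

**Combining the terms.** Substitute (21), (23), (24) and (25) into (20). The logarithms add up to $\frac12\ln(k^2/4\ell^2)=R_*$, and the two terms $\chi/k^2$ cancel. The coefficient of $a$ is

$$\frac{\nu^2}{v_0}+\frac{14}{k^2}\le\Big(\frac{256}7\cdot\frac{50}{49}+14\Big)\frac1{k^2}\le\frac{52}{k^2}=26(1-\rho).$$

We have $3.35-\frac47>2.75$ and $\frac1{20}+1.14\cdot\frac7{26}<0.36$. With Lemma 3, this gives

$$\tfrac1nI(X_1;M|A)\le R_*+26(1-\rho)a+0.36\frac{\omega^2}{k^2}-\Big(D_Q+2.75\frac{\|\varepsilon\|^2}{k^2}\Big). \tag{26}$$

By (22) and the Cauchy–Schwarz inequality,

$$\frac{\omega^2}{k^2}\le\Big(\frac{16}7+\frac{64}{49\cdot2.75}\Big)\Big(D_Q+2.75\frac{\|\varepsilon\|^2}{k^2}\Big)\le2.77\Big(D_Q+2.75\frac{\|\varepsilon\|^2}{k^2}\Big).$$

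Since $0.36\cdot2.77<1$, the last two terms of (26) have a nonpositive sum. This proves (9). ■

### E. The bound on the secrecy rate

*Theorem 2:* Every rate $R$ achievable with time split $\alpha\in(0,1)$ satisfies $R\le\Psi(\alpha)$. If $\rho\ge49/50$ at this split, then also

$$R\le\Phi(\alpha)+26(1-\rho)\big(\Psi(\alpha)-R\big). \tag{27}$$

*Proof:* The first claim follows from (8). For the second, subtract the means of $X_1$ and $X_2$. This lowers the powers and shifts $Y$ by a known vector.

Fix $\eta>0$. For large $N$ we have $E|X_i|^2\le n(1+\eta)P_i$. Append to each $X_i$ one independent centered coordinate that brings its energy to exactly $(n+1)(1+\eta)P_i$, and let $M$ ignore the new output coordinate. Neither mutual information in (9) changes. Apply Proposition 1 in dimension $n+1$, and insert (7) and (8). Let $N\to\infty$ and then $\eta\to0$. ■

## V. Secrecy Capacity

*Theorem 3:* Suppose that $\alpha_*\in(0,1)$ satisfies $\Phi(\alpha_*)=\Psi(\alpha_*)$, and that at this split

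$$\rho\ge\tfrac{49}{50},\qquad26(1-\rho)\,C(P_r)\le R_*-\tfrac12. \tag{28}$$

Then $C_s=\Phi(\alpha_*)=\Psi(\alpha_*)$, and (2) holds.

*Proof:* Theorem 1 gives $C_s\ge\max_\alpha\min\{\Phi,\Psi\}\ge\Psi(\alpha_*)$. For the converse, the splits $\alpha=0$ and $\alpha=1$ give zero rate, by the ordinary capacities of the two hops. In between,

$$-C(P_r)<\Psi'(\alpha)<0,\qquad\Phi'(\alpha)=R_*-\frac{\rho(2-q_1^2-q_2^2)}{2(1-\rho^2)}\ge R_*-\frac\rho{1+\rho}>R_*-\frac12.$$

If $\alpha\ge\alpha_*$, then $R\le\Psi(\alpha)\le\Psi(\alpha_*)$.

Let $\theta$ be the value of $26(1-\rho)$ at $\alpha_*$. As $\alpha$ decreases from $\alpha_*$, both $\rho$ and $R_*$ increase and $P_r$ decreases. So (28) implies that $\Phi+\theta\Psi$ is strictly increasing on $(0,\alpha_*]$. For $\alpha<\alpha_*$, Theorem 2 gives

$$R\le\frac{\Phi(\alpha)+\theta\Psi(\alpha)}{1+\theta}<\Psi(\alpha_*).\qquad■ \tag{29}$$

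*Corollary 1:* The hypotheses of Theorem 3, and hence formula (2), hold under condition (3). They also hold when $\bar P<50$ and $0<\bar P_r\le\bar P/26$.

*Proof:* Assume (3). A balancing split $\alpha_*$ exists by continuity. At this split, $1-\rho\le\alpha_*/\bar P\le1/50$. Also $e^{2R_*}\ge\bar P/2$, so

$$b:=\ln(\bar P/2e)\le2R_*-1.$$

Write $C_r=C(P_r)$ and $x=\alpha_*/(1-\alpha_*)=C_r/R_*$. Since $P_r=(1+x)\bar P_r$,

$$2R_*x=2C_r\le\ln(1+\bar P_r)+\ln(1+x)\le\bar Pb/26+\ln(1+x). \tag{30}$$

Using $\ln(1+x)\le x$, we obtain $x\le\bar P/26$. Hence $1+x\le\bar P/2e$, and

$$(1+1/x)\ln(1+x)\le1+b\le2R_*.$$

This says that $\ln(1+x)\le2(1-\alpha_*)C_r$. Returning to (30), we get $2\alpha_*C_r\le\bar Pb/26$. Thus $26(1-\rho)C_r\le b/2\le R_*-\frac12$.

In the second case, put $\alpha_1=\bar P/100$. Then

$$\Phi(\alpha_1)\ge\alpha_1R_*(100,100)>\bar P/52\ge\bar P_r/2\ge\Psi(\alpha_1).$$

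So there is a balancing split below $\alpha_1<1/2$. At this split $\rho\ge100/101$ and $P_r<4$. The left side of the second inequality in (28) is then below $0.21$, and its right side exceeds $1.4$. ■

*Remark 3:* By Remark 1 and Theorem 1, the capacity is the same with an external jammer whose link to the destination has noise variance at most 1. □

*Remark 4:* Suppose that the split is fixed in advance and $\rho\ge49/50$. Theorems 1 and 2 show that the full capacity $\Psi(\alpha)$ of the second hop can be used securely if and only if $\Psi(\alpha)\le\Phi(\alpha)$. □

### A. Comparison with Gaussian jamming and the earlier upper bound

*Corollary 2:* Under the hypotheses of Theorem 3, the supremum of the rates achievable with i.i.d. Gaussian jamming is strictly below $C_s$, whatever the source and the relay do.

*Proof:* Let $X_2$ be i.i.d. Gaussian with variance $P'$, and put $\lambda=P'/(1+P')$. Then $X_2$ equals $\lambda(Y-X_1)$ plus Gaussian noise independent of $(X_1,Y,M)$. By (11),

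$$I(X_2;M|X_1)\le\lambda I(Y;M|X_1)\le\lambda I(Y;M).$$

On the other hand,

$$I(X_2;M|X_1)=I(X_2;M,X_1,W)\ge I(X_2;W|M)\ge H(W|Y)-o(N).$$

Therefore $R\le\Psi(\alpha)P_2/(1+P_2)$. This keeps $R$ a fixed distance below $C_s$ for $\alpha$ near $\alpha_*$. For the remaining splits, the strict monotonicity in the proof of Theorem 3 does the same. ■

With an unlimited relay, the scheme of [8] attains, per use of phase one,

$$C(P_1)-C\Big(\frac{P_1}{1+P_2}\Big)=R_*+\ln\frac2{1+\rho}>R_*. \tag{31}$$

The first-hop term of the upper bound in [8] does not depend on the relay power, so it is at least $\alpha$ times (31). Taking $\alpha$ slightly below $\alpha_*$ shows that this upper bound strictly exceeds $C_s$ throughout the range of Theorem 3.

*Remark 5:* For fixed $\bar P_1,\bar P_2\ge50$ and $\bar P_r\to\infty$, the right side of (2) tends to $R_*(\bar P_1,\bar P_2)$, which is smaller than (31). So (2) cannot hold for all relay powers. □

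## VI. Numerical Results

Table I shows the relay powers covered by (3). The larger of $\bar P_1$ and $\bar P_2$ is arbitrary.

| $\min(\bar P_1,\bar P_2)$ | Formula (2) holds for $\bar P_r$ up to |
|---|---|
| 50 (17 dB) | 18 dB |
| 100 (20 dB) | 48 dB |
| 200 (23 dB) | 120 dB |
| 1000 (30 dB) | 870 dB |

TABLE I. RANGE OF THE CAPACITY THEOREM

Table II compares the capacity with the bounds of [8] when all three average powers are equal. Each rate is optimized over $\alpha$.

| Power | $\alpha_*$ | Achievable rate of [8] | $C_s$ | Upper bound of [8] |
|---|---|---|---|---|
| 20 dB | 0.544 | 1.43 | 1.7749 | 1.7772 |
| 30 dB | 0.528 | 2.25 | 2.6091 | 2.6093 |

TABLE II. RATES IN BITS PER CHANNEL USE

Compress-and-forward with Gaussian jamming loses about a third of a bit in these examples. The earlier upper bound is numerically close to the lattice rate, as [16] observed at high power. Theorem 3 shows that none of the remaining gap can be achieved.

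## VII. Conclusion

We have found the secrecy capacity of the half-duplex two-hop channel with an untrusted relay for a wide range of finite powers, with no symmetry between the source and the jammer. In this range, an optimal strategy is for the jammer to align its signal with the source's and for the relay to decode their sum and forward a hash of it. The converse rests on inequality (9), which limits what any relay can gain by forwarding information about its noise.

Two regimes lie outside the theorem. One has a weak source or jammer together with a relay that is not correspondingly weak. The other has a relay power beyond the exponential limit in (3), where Remark 5 shows that a different scheme eventually does better. We have not optimized the constants in (3), and the converse does not cover encoders that use feedback.

## Appendix A
## Proof of Theorem 1

We combine linear hashing of a sum [25] with privacy amplification [26]; compare [15]. Let $n=\lfloor\alpha N\rfloor$, with phase one first, and fix $0<R<\min\{\Phi(\alpha),\Psi(\alpha)\}$. The constants $p$ and $\ell$ are those of Section IV-C.

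*Input distribution.* Let $x_i=\Delta U_i$ be obtained by rounding independent, symmetrically truncated Gaussians to $\Delta\mathbb Z$, and let $X_i=q_ix_i$. With wide truncation, variances slightly below $1+P_i$, and small $\Delta$, we have $EX_i^2<P_i$, and $H(U_i)+\ln\Delta$ is as close as desired to $\frac12\ln2\pi e(1+P_i)$.

Put $S=U_1+U_2$. The second expression for $L$ in Section IV-C gives $E(\Delta S-p\ell^2Y)^2\le\ell^2$. The maximum entropy bound for integer variables then yields

$$H(S|Y)\le H_0:=\tfrac12\ln2\pi e\big(\ell^2/\Delta^2+\tfrac1{12}\big).$$

Moreover,

$$H(U_1|Y,S)-H_0\ge H(U_1)+H(U_2)-C(P_1+P_2)-2H_0.$$

The right side can be made arbitrarily close to $-\frac12\ln(1-\rho^2)-\ln\ell^2=R_*$. We can therefore choose $R_0>H_0$ and $R_1$ such that

$$R_0+R_1<H(U_1|Y,S),\qquad R<\alpha R_1<\Psi(\alpha).$$

*Hashing.* Embed the ranges of $U_1,U_2,S$ in a large prime field. Let $B_0,B_1$ be independent uniformly random matrices over this field, with $n$ columns and output rates $R_0,R_1$. For i.i.d. sequences $U_i^n$, define

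$$b_i=B_0U_i^n,\qquad W=B_1U_1^n.$$

On average over the matrices, the following hold with exponentially small error.

1) The sum $S^n$ is recoverable from $Y^n$ and $B_0S^n=b_1+b_2$, by the Slepian–Wolf theorem.

2) In total variation, $(b_1,W)$ is uniform and independent of $(Y^n,S^n)$, by the leftover hash lemma. Since $b_2=B_0S^n-b_1$, the variable $W$ is then uniform and independent of $(b_1,b_2,Y^n)$.

3) Both inputs have energy at most $nP_i$, by Chernoff's bound.

Fix $B_0,B_1,b_1,b_2$ for which these errors remain exponentially small after conditioning. The sequences $U_1^n$ and $U_2^n$ are still independent.

*The code.* Given a uniform message $W$, the source draws $U_1^n$ from its conditional law given $(b_1,W)$. It sends zero if this law is undefined. The destination draws $U_2^n$ given $b_2$. A node whose sequence has energy above $nP_i$ sends zero instead. These changes alter the joint law by an exponentially small amount in total variation.

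The relay decodes $S^n$ and sends $B_1S^n$ with a channel code, which is possible because $\alpha R_1<\Psi(\alpha)$. The destination subtracts $B_1U_2^n$ to obtain $W$. The law of $(W,Y^n)$ is exponentially close to a product law and $H(W)=O(n)$, so $I(W;Y^n)\to0$.

With an external jammer, linear estimation of $x_2$ from $X_2+Z_J$ has error at most $1<\ell^2$. Hence $H(U_2|X_2+Z_J)\le H_0<R_0$, and the destination can first recover $U_2^n$ using $b_2$. We include this error event when fixing the code. ■

## Appendix B
## Proof of Lemma 1

Assume $\delta<\infty$. For $\gamma>0$, let

$$O=\gamma Y+\sqrt\gamma G,\qquad e=Y-E[Y|T,O].$$

The relation between mutual information and estimation error [27] gives, for any $J>0$,

$$\bar h(Y|T)=-\frac12\ln J+\frac12\int_0^\infty\Big(\|e\|^2-\frac1{J+\gamma}\Big)d\gamma. \tag{32}$$

Apply the same identity with $(F,T)$ and $J_1$ in place of $T$ and $J$, and combine it with (10). This gives the mismatched estimation formula [28]

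$$\delta=\frac12\int_0^\infty\|u\|^2d\gamma,\qquad u=E\Big[\frac{\Gamma_1-\sqrt\gamma G}{J_1+\gamma}\,\Big|\,F,T,O\Big]. \tag{33}$$

Define

$$e_0=\frac{\Gamma-\sqrt\gamma G}{J+\gamma}=Y-\frac{JS_0+O}{J+\gamma},\qquad r=e-e_0.$$

The vector $r$ is a function of $(F,T,O)$, so $\langle\Gamma_1-\sqrt\gamma G,r\rangle=(J_1+\gamma)\langle u,r\rangle$. Let $\hat r=E[r|Y,T,G]$. Since $e$ is a function of $(Y,T,G)$,

$$r=\hat r-\frac{\Gamma-\hat\Gamma}{J+\gamma},$$

and the two summands are orthogonal. Expanding $\|e_0+r\|^2$ with $\Gamma=\Gamma_1-\Theta$, we obtain

$$\|e\|^2=\frac{\|\Gamma\|^2+\gamma+2\langle\Theta,\Gamma-\hat\Gamma\rangle}{(J+\gamma)^2}+\|r\|^2+2\frac{J_1+\gamma}{J+\gamma}\langle u,r\rangle-\frac{2\langle\hat\Theta,\hat r\rangle}{J+\gamma}.$$

Split $\|r\|^2$ as

$$(1-\beta)\|r\|^2+\beta\|\hat r\|^2+\frac{\beta\|\Gamma-\hat\Gamma\|^2}{(J+\gamma)^2}.$$

Complete one square with each of the first two parts, and use $(J_1+\gamma)/(J+\gamma)\le J_1/J$. The result is

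$$\|e\|^2-\frac1{J+\gamma}\ge\frac{\|\Gamma\|^2-J+2\langle\Theta,\Gamma-\hat\Gamma\rangle+\beta\|\Gamma-\hat\Gamma\|^2-\|\hat\Theta\|^2/\beta}{(J+\gamma)^2}-\frac{(J_1/J)^2}{1-\beta}\|u\|^2.$$

Integrating with (32) and (33) gives (14). ■

## Appendix C
## Proof of Lemma 3

The disturbance $\Xi$ contains both $K$ and the second jammer's signal. We show that the distance of $K$ from Gaussianity controls both.

Let $g_i=\zeta_i/q_i$. Then

$$K=g_1X_1-g_2X_2-wk^2Z,\qquad g_iP_i=k^2q_i/2,\qquad g_1+g_2=(q_1+q_2)/\rho\le3.$$

Put

$$\lambda=\frac{g_2}{g_1+g_2},\qquad s=\frac{\kappa y}{c^2+\lambda\mu^2}.$$

The number $t=32y/k^2=(1-33/k^2)/p$ lies in $[0.67,1]$, and $|c|\le(1+t)/32$. Since $\kappa\ge31/32$,

$$s\ge\frac{\kappa y}{c^2+\mu^2}\ge\frac{31t}{(1+t)^2+4}\,k^2\ge3k^2. \tag{34}$$

By (13),

$$D_K:=D_s(K_s|Y)\le\frac{\omega^2}{2(s-s_0)}. \tag{35}$$

Next define

$$s_i=\frac s{g_i(g_1+g_2)},\qquad U_i=X_i+\sqrt{s_i-P_i}\,G_i,\qquad d_i=D_{s_i}(U_i),\qquad i=1,2.$$

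These are well defined, because $g_i(s_i-P_i)\ge s/3-k^2/2\ge k^2/2$, which gives $s_i-P_i>1$.

The vectors $U_+=U_1+U_2$ and $U_-=g_1U_1-g_2U_2$ are orthogonal, and $\|U_-\|^2=s$. The pair $(U_+,U_-)$ has the same law as

$$\big(Y+\sqrt{s_1+s_2-\sigma^2}\,G_3,\ K_s\big).$$

Indeed, each pair is $(X_1+X_2,\ g_1X_1-g_2X_2)$ plus an independent centered Gaussian pair with i.i.d. coordinates, and their Gram matrices agree.

Conditioning on a noisier version of $Y$ can only reduce the divergence. Using this, the chain rule, and (11) with $s_1/(s_1+s_2)=\lambda$, we obtain

$$D_K\ge D_s(U_-|U_+)=d_1+d_2-D_{s_1+s_2}(U_+)\ge(1-\lambda)d_1+\lambda d_2\ge\lambda d_2. \tag{36}$$

Given $Y$, the vector $\Xi$ has the law of $cK_s+\mu g_2U_2^e$, where $U_2^e$ is an independent copy of $U_2$. Each of these two vectors is $cK+\mu g_2X_2^e$ plus independent white Gaussian noise, and each has squared norm $(c^2+\lambda\mu^2)s=\kappa y$. Thus (11) and (36) give

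$$\kappa y\,D_V\le c^2sD_K+\lambda\mu^2s\,d_2\le(c^2+\mu^2)\,sD_K.$$

Combining this with (34) and (35),

$$D_V\le\frac s{3k^2}\cdot\frac{\omega^2}{2(s-s_0)}\le\frac{\omega^2}{2(3k^2-s_0)}=\frac{7\omega^2}{26k^2}.\qquad■$$

## References

[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, vol. 28, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[5] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[6] Y. Oohama, "Coding for relay channels with confidential messages," *Proc. IEEE Inf. Theory Workshop*, 2001.

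[7] X. He and A. Yener, "Cooperation with an untrusted relay: A secrecy perspective," arXiv:0910.1511.

[8] X. He and A. Yener, "Two-hop secure communication using an untrusted relay," arXiv:0910.2718.

[9] X. He and A. Yener, "The role of feedback in two-way secure communications," arXiv:0911.4432.

[10] M. P. Wilson, K. Narayanan, H. D. Pfister and A. Sprintson, "Joint physical layer coding and network coding for bidirectional relaying," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[11] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[12] X. He and A. Yener, "Providing secrecy with lattice codes," arXiv:0905.2645.

[13] X. He and A. Yener, "Strong secrecy and reliable Byzantine detection in the presence of an untrusted relay," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[14] S. Vatedka, N. Kashyap and A. Thangaraj, "Secure compute-and-forward in a bidirectional relay," arXiv:1206.3392.

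[15] M. Hayashi, T. Wadayama and A. Vazquez-Castro, "Secure computation-and-forward with linear codes," arXiv:1804.10729.

[16] Z. Ren, J. Goseling, J. H. Weber and M. Gastpar, "Secure transmission on the two-hop relay channel with scaled compute-and-forward," arXiv:1509.04075.

[17] J. Zhu and M. Gastpar, "Gaussian multiple access via compute-and-forward," arXiv:1407.8463.

[18] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[19] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[20] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249.

[21] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[22] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, vol. 2, 1959.

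[23] A. Dembo, T. M. Cover and J. A. Thomas, "Information theoretic inequalities," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[24] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[25] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[26] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[27] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[28] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inf. Theory*, vol. 56, 2010.
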